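\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Hk}{\mathcal H^1_k(A)}
\renewcommand{\Re}{\operatorname{Re}}

\title[Bounds on the merge operator]{A short proof of the bounds on the impedance-to-impedance merge operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merging the impedance-to-impedance operators of two adjacent squares requires inverting an operator on their common side. For non-trapping potentials, Beck, Canzani and Marzuola proved that this operator is a bijection from $L^2$ onto $H^1$. They also bounded its inverse by $(1+k)^{3(1+\delta)}$ at frequency $k$, provided the potential is nearly symmetric about the common side. We give a short, self-contained proof of both theorems, in which the inverse is built from an explicit cosine series and one solution of the impedance problem on the merged rectangle. The argument also removes the symmetry condition and lowers the exponent to $1$.
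\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note gives an elementary proof of the two main theorems of Beck, Canzani and Marzuola \cite{BCM}. They concern the basic step of the hierarchical Poincar\'e--Steklov method, a direct solver for the Helmholtz equation in a variable medium.

Coupling subdomains through impedance data goes back to Despr\'es; see \cite{BD}. The solver of Gillman, Barnett and Martinsson \cite{GBM} computes the impedance-to-impedance (ItI) operators of many small boxes and then merges them in pairs. Each merge inverts an operator $I-R_1R_2$ on the side shared by two boxes, and in \cite{GBM} the inverse is taken for granted. Pedneault, Turc and Boubendir \cite{PTB} proved invertibility for the analogous operator in multiple scattering, without estimates. Bounds explicit in the frequency were obtained in \cite{BCM}, and we know of no other proof of them. Related ItI maps, which govern overlapping Schwarz methods, were later studied at high frequency by Lafontaine and Spence \cite{LS}.

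\subsection{Set-up of the problem and statement of results}

The segment $A=\{1\}\times(0,1)$ cuts the rectangle $\Omega=(0,2)\times(0,1)$ into the squares $S_1=(0,1)\times(0,1)$ and $S_2=(1,2)\times(0,1)$. Put $\Gamma_j=\pa S_j\setminus A$, and for $k>0$ write $P=\Delta+k^2V$.

\begin{assum}[Non-trapping]\label{as:V}
The potential $V\in C^1(\overline\Omega)$ is real, and for some $c>0$,
\begin{equation}\label{eq:nt}
2V+(x-1,y)\cdot\nabla V\ge c\quad\text{on }\overline\Omega .
\end{equation}
\end{assum}

In \cite{BCM} the square $S_2$ is reflected onto $S_1$, and \eqref{eq:nt} is imposed on $V_1=V|_{S_1}$ and $V_2(x,y)=V(2-x,y)$. This is the same hypothesis, because the reflection preserves the vector field $(x-1)\pa_x+y\pa_y$.

Let $\nu$ be the outward unit normal. As we check in Section \ref{sec:W}, for each $f\in L^2(A)$ there is exactly one $u\in H^1(S_j)$ with
\begin{equation}\label{eq:sq}
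Pu=0\ \text{ in }S_j,\qquad \pa_\nu u+iku=0\ \text{ on }\Gamma_j,\qquad \pa_\nu u+iku=f\ \text{ on }A .
\end{equation}

\begin{defn}
The ItI operator $R_j$ on $L^2(A)$ is given by $R_jf=(\pa_\nu u-iku)|_A$, where $u$ solves \eqref{eq:sq}.
\end{defn}

We write $\Hk$ for $H^1(A)$ with the norm $\norm{g}_{\Hk}=k\norm{g}_{L^2(A)}+\norm{\pa_\tau g}_{L^2(A)}$, where $\pa_\tau$ is the tangential derivative.

\begin{thm}\label{thm:bij}
Under Assumption \ref{as:V}, for every $k>0$ the operator $I-R_1R_2$ is a bijection from $L^2(A)$ onto $\Hk$, and its inverse $W$ is bounded.
\end{thm}

\begin{thm}\label{thm:bound}
Under Assumption \ref{as:V}, there is a constant $C$, depending only on $c$ and $\norm{V}_{C^1(\overline\Omega)}$, such that for all $k>0$ and $g\in\Hk$,
\[
\norm{Wg}_{L^2(A)}\le C(1+k)\Big(\norm{g}_{L^2(A)}+\tfrac1k\norm{\pa_\tau g}_{L^2(A)}\Big).
\]
\end{thm}

Theorem \ref{thm:bij} is \cite[Theorem 1.1]{BCM}. Theorem \ref{thm:bound} contains \cite[Theorem 1.2]{BCM}, which has $C_\delta(1+k)^{3(1+\delta)}$ in place of $C(1+k)$ and assumes in addition that $\norm{V_2-V_1}_{L^\infty}\le\epsilon_\delta(1+k)^{-3(1+\delta)}$. According to \cite[Section 5.1]{BCM}, no exponent below $\frac12$ is possible. We do not determine the best exponent, and we do not treat the obstacle problem of \cite[Section 4]{BCM}.

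\subsection{The method and its sources}

The proof in \cite{BCM} views $I-R_1R_2$ as a perturbation of $(I-R_1)(I+R_2)$ and bounds each factor from below. This takes several multiplier identities, a boundary estimate for Neumann quasimodes, and an analysis of spectrally truncated Green's functions, done separately for small and large $k$. Surjectivity rests on a regularity theorem for mixed boundary problems and on the compactness of $R_2-R_1$.

We avoid the factorization altogether. Solving $(I-R_1R_2)f=g$ amounts to solving the Helmholtz equation in $\Omega$ with prescribed jumps across $A$. A cosine series produces these jumps exactly. What is left is an impedance problem on $\Omega$ with an $L^2$ source and no interface, and one Rellich identity controls it. Besides Fourier series, we use only the trace and Poincar\'e inequalities and the Fredholm alternative.

The ingredients have precedents. Gluing the two squares is how injectivity is proved in \cite{BCM}. Inverting an interface operator through the undecomposed problem appears in the work of Claeys and Parolin \cite{CP} on Schwarz methods. Lifting boundary data by a coercive equation and correcting with a resolvent estimate was used for exterior Dirichlet-to-Neumann maps by Lakshtanov and Vainberg \cite{LV} and Spence \cite{Sp}, and refined in \cite{BSW}. Fourier series liftings on a square are used in \cite{HM}. The Rellich estimate is due to Melenk \cite[Proposition 8.1.4]{Me}, with variable $V$ treated in \cite{GPS} and \cite{BCM}; we prove the case we need. Turning a Robin condition into a Neumann condition by an exponential factor is a classical device.

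\subsection*{Outline of the paper}
Section \ref{sec:W} deduces both theorems from two propositions, and Section \ref{sec:proofs} proves the propositions. These two sections are the whole proof. Section \ref{sec:poly} is a supplement, in which the same Rellich identity recovers the auxiliary theorem of \cite{BCM} on $I\pm R$ for convex polygons.

\section{Construction of the merge operator $W$}\label{sec:W}

We abbreviate $\norm{\cdot}_{L^2(D)}$ to $\norm{\cdot}_D$. Constants $C$ depend only on $c$ and $\norm{V}_{C^1}$, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. Normal derivatives are understood weakly: for $u\in H^1(D)$ with $\Delta u\in L^2(D)$, we write $\pa_\nu u=h\in L^2(\pa D)$ if
\begin{equation}\label{eq:green}
\int_D\big(\nabla u\cdot\nabla\bar\eta+(\Delta u)\bar\eta\big)=\int_{\pa D}h\bar\eta\qquad\text{for all }\eta\in H^1(D).
\end{equation}
The sesquilinear forms of our boundary problems are compact perturbations of the $H^1$ inner product. By the Fredholm alternative, uniqueness therefore implies existence.

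Define
\[
X_j=\big\{u\in H^1(S_j):\ \Delta u\in L^2(S_j),\ \ \pa_\nu u\in L^2(\pa S_j),\ \ \pa_\nu u+iku=0\text{ on }\Gamma_j\big\}.
\]
On $A$ we have $\pa_x=\pa_\nu$ for $S_1$ and $\pa_x=-\pa_\nu$ for $S_2$. For $u$ in either space we set
\[
T_\pm u=(\pa_xu\pm iku)|_A\in L^2(A).
\]

The first proposition concerns the rectangle with no interface.

\begin{prop}\label{prop:rect}
For each $F\in L^2(\Omega)$ there is a unique $v\in H^1(\Omega)$ with
\begin{equation}\label{eq:rect}
Pv=F\ \text{ in }\Omega,\qquad \pa_\nu v+ikv=0\ \text{ on }\pa\Omega .
\end{equation}
It lies in $H^2(\Omega)$, and $\norm{T_-v}_A\le C(1+k)^{1/2}\norm{F}_\Omega$.
\end{prop}

The second supplies the jumps. For $g\in H^1(A)$ let $N(g)=\norm{g}_A+k^{-1}\norm{\pa_\tau g}_A$.

\begin{prop}\label{prop:lift}
\textup{(i)} If $u\in X_j$, then $u|_A\in H^1(A)$.

\textup{(ii)} For each $g\in H^1(A)$ there are $w_1\in X_1$ and $w_2\in X_2$ with
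\begin{gather*}
T_+w_2-T_+w_1=0,\qquad T_-w_2-T_-w_1=g,\\
\norm{T_-w_2}_A\le CN(g),\qquad \norm{Pw_j}_{S_j}\le C(1+k)^{1/2}N(g).
\end{gather*}
\end{prop}

Proposition \ref{prop:rect} shows that \eqref{eq:sq} is uniquely solvable. Indeed, if $f=0$, the imaginary part of \eqref{eq:green} with $\eta=u$ gives $u=0$ on $\pa S_j$, and hence $\pa_\nu u=0$ there. The extension of $u$ by zero then solves \eqref{eq:rect} with $F=0$, so $u=0$.

\begin{proof}[Proof of Theorems \ref{thm:bij} and \ref{thm:bound}]
If $u_j\in X_j$ and $Pu_j=0$, the definition of $R_j$ reads
\[
R_1T_+u_1=T_-u_1,\qquad R_2T_-u_2=T_+u_2 .
\]
Call such a pair $(u_1,u_2)$ \emph{matched} if $T_+u_1=T_+u_2$. Every $f\in L^2(A)$ equals $T_-u_2$ for a matched pair: solve \eqref{eq:sq} on $S_2$ with datum $-f$, and then on $S_1$ with datum $T_+u_2$. For any matched pair with $f=T_-u_2$, we have $R_1R_2f=R_1T_+u_1=T_-u_1$, and so
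\begin{equation}\label{eq:jump}
(I-R_1R_2)f=T_-u_2-T_-u_1=2ik\,(u_1-u_2)|_A .
\end{equation}
By Proposition \ref{prop:lift}(i), $I-R_1R_2$ maps $L^2(A)$ into $H^1(A)$.

If \eqref{eq:jump} vanishes, then $u_1=u_2$ and $\pa_xu_1=\pa_xu_2$ on $A$. The two functions glue to a solution of \eqref{eq:rect} with $F=0$. Hence they vanish, and $f=0$. This proves injectivity.

Now let $g\in H^1(A)$, and take $w_1,w_2$ from Proposition \ref{prop:lift}(ii). Let $v$ solve \eqref{eq:rect} with $F=-Pw_j$ on $S_j$, and put $u_j=w_j+v|_{S_j}$. Then $u_j\in X_j$ and $Pu_j=0$. Since $v\in H^2(\Omega)$, its traces $T_\pm v$ are the same from both sides of $A$. Thus $(u_1,u_2)$ is matched and $T_-u_2-T_-u_1=g$. By \eqref{eq:jump}, the function $f=T_-w_2+T_-v$ solves $(I-R_1R_2)f=g$, and
\[
\norm{f}_A\le CN(g)+C(1+k)^{1/2}\norm{F}_\Omega\le C(1+k)N(g).\qedhere
\]
\end{proof}

\section{Proofs of the two propositions}\label{sec:proofs}

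Write $\norm{u}_{1,k}^2=\norm{\nabla u}_D^2+\norm{ku}_D^2$, where $D$ is whichever of $\Omega$, $S_1$, $S_2$ is under discussion. Both proofs remove the impedance condition by means of the unimodular factor
\[
\chi=e^{ik\phi},\qquad \phi(x,y)=\tfrac12x(2-x)+y(1-y).
\]
Here $\pa_\nu\phi=-1$ on $\pa\Omega$ and $\pa_x\phi=0$ on $A$. So for $u=\chi\psi$,
\begin{equation}\label{eq:gauge1}
\pa_\nu u+iku=\chi\,\pa_\nu\psi\ \text{ on }\pa\Omega,\qquad \pa_xu=\chi\,\pa_x\psi\ \text{ on }A .
\end{equation}
Also $\bar\chi Pu-\Delta\psi=2ik\nabla\phi\cdot\nabla\psi+(ik\Delta\phi-k^2|\nabla\phi|^2+k^2V)\psi$, and therefore
\begin{equation}\label{eq:gauge2}
\norm{u}_{1,k}\asymp\norm{\psi}_{1,k},\qquad \norm{Pu-\chi\Delta\psi}_D\le C(1+k)\norm{\psi}_{1,k}.
\end{equation}
For the Neumann condition on a rectangle, regularity is immediate. If $\psi\in H^1(D)$ and $\Delta\psi\in L^2(D)$, then expanding $\psi$ in a double cosine series gives
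\begin{equation}\label{eq:H2}
\pa_\nu\psi=0\text{ on }\pa D\quad\Longrightarrow\quad\psi\in H^2(D)\ \text{ and }\ \norm{\pa_x^2\psi}_D\le\norm{\Delta\psi}_D .
\end{equation}

\subsection{Proof of Proposition \ref{prop:rect}}

Let $v\in H^1(\Omega)$ solve \eqref{eq:rect}. By \eqref{eq:gauge1} and \eqref{eq:H2}, both $\psi=\bar\chi v$ and $v$ lie in $H^2(\Omega)$. We claim that
\begin{equation}\label{eq:apriori}
\norm{v}_{1,k}\le C\norm{F}_\Omega .
\end{equation}
This gives uniqueness, and hence existence.

The imaginary part of \eqref{eq:green} with $\eta=v$ yields
\begin{equation}\label{eq:a}
\norm{kv}_{\pa\Omega}^2\le\norm{F}_\Omega\norm{kv}_\Omega .
\end{equation}
Next take $\eta$ to be $v$ minus its mean over $\Omega$. Then $\norm{\eta}_\Omega\le\norm{v}_\Omega$, and $\norm{\eta}_\Omega+\norm{\eta}_{\pa\Omega}\le C\norm{\nabla v}_\Omega$ by the Poincar\'e and trace inequalities. So \eqref{eq:green} gives
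\begin{equation}\label{eq:b}
\norm{\nabla v}_\Omega^2\le C\norm{kv}_\Omega^2+C\big(\norm{F}_\Omega+\norm{kv}_{\pa\Omega}\big)\norm{\nabla v}_\Omega .
\end{equation}

To bound $\norm{kv}_\Omega$ we use Rellich's identity. If $D$ is a polygon, $u\in H^2(D)$, and $z=(x,y)-p$ for a fixed point $p$, then
\begin{multline}\label{eq:rellich}
k^2\int_D(2V+z\cdot\nabla V)|u|^2+\int_{\pa D}(z\cdot\nu)|\nabla u|^2\\
=\int_{\pa D}\Big(k^2V(z\cdot\nu)|u|^2+2\Re\big(\pa_\nu u\;z\cdot\nabla\bar u\big)\Big)-2\Re\int_D(Pu)\,z\cdot\nabla\bar u .
\end{multline}
This is the divergence theorem for the field $2\Re\big((z\cdot\nabla\bar u)\nabla u\big)+(k^2V|u|^2-|\nabla u|^2)z$, whose divergence is $2\Re\big((Pu)\,z\cdot\nabla\bar u\big)-k^2(2V+z\cdot\nabla V)|u|^2$.

Apply it to $v$ with $z=(x-1,y-\epsilon)$, where $\epsilon=\min\{\frac12,\,c/(2\norm{V}_{C^1})\}$. Then $2V+z\cdot\nabla V\ge c/2$ in $\Omega$, while $z\cdot\nu\ge\epsilon$ and $|\pa_\nu v|=|kv|$ on $\pa\Omega$. Hence
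\[
\tfrac c2\norm{kv}_\Omega^2+\epsilon\norm{\nabla v}_{\pa\Omega}^2\le C\big(\norm{kv}_{\pa\Omega}^2+\norm{kv}_{\pa\Omega}\norm{\nabla v}_{\pa\Omega}+\norm{F}_\Omega\norm{\nabla v}_\Omega\big).
\]
Absorbing $\norm{\nabla v}_{\pa\Omega}$ and using \eqref{eq:a}, we get $\norm{kv}_\Omega^2+\norm{kv}_{\pa\Omega}^2\le C\norm{F}_\Omega\norm{v}_{1,k}$. With \eqref{eq:b} this gives $\norm{v}_{1,k}^2\le C\norm{F}_\Omega\norm{v}_{1,k}+C\norm{F}_\Omega^2$, which is \eqref{eq:apriori}.

Finally let $\zeta=\pa_x\psi-ik\psi\in H^1(\Omega)$, so that $T_-v=\chi\zeta|_A$. By \eqref{eq:gauge2}, \eqref{eq:H2} and \eqref{eq:apriori},
\[
\norm{\zeta}_\Omega\le C\norm{F}_\Omega,\qquad \norm{\pa_x\zeta}_\Omega\le\norm{\Delta\psi}_\Omega+k\norm{\pa_x\psi}_\Omega\le C(1+k)\norm{F}_\Omega .
\]
Therefore
\[
\norm{T_-v}_A^2=\int_{S_1}\pa_x\big(x|\zeta|^2\big)\le\norm{\zeta}_\Omega^2+2\norm{\zeta}_\Omega\norm{\pa_x\zeta}_\Omega\le C(1+k)\norm{F}_\Omega^2 .
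\]
This completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:lift}}

The functions $e_0=1$ and $e_n=\sqrt2\cos(n\pi y)$, $n\ge1$, form an orthonormal basis of $L^2(A)$. A function $b=\sum\hat b_ne_n$ lies in $H^1(A)$ exactly when $\sum n^2\pi^2|\hat b_n|^2$ is finite, and this sum is then $\norm{\pa_\tau b}_A^2$. Set
\[
\mu_n=(n^2\pi^2+k+k^2)^{1/2},\qquad \lambda_n=\mu_n\tanh\mu_n,\qquad \rho_n(t)=\frac{\cosh(\mu_n(1-t))}{\cosh\mu_n},
\]
and for $b\in H^1(A)$ define
\[
Eb(x,y)=\sum_{n\ge0}\hat b_n\,\rho_n(|x-1|)\,e_n(y),\qquad \Lambda b=\sum_{n\ge0}\lambda_n\hat b_ne_n .
\]
We have $\lambda_n\asymp n+k$. Indeed, $\lambda_n\asymp\mu_n\asymp n+k$ if $n\ge1$ or $k\ge1$, and $\lambda_0\asymp\mu_0^2\asymp k$ if $k<1$. Thus $\Lambda:H^1(A)\to L^2(A)$ is a bijection, and $\norm{\Lambda b}_A\asymp\norm{b}_{\Hk}$.

For $0\le t\le1$ we have $0<\rho_n\le2e^{-\mu_nt}\le2e^{-kt}$ and $|\rho_n'|\le\lambda_n\rho_n$. Parseval's identity on $S_j$ then gives
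\begin{equation}\label{eq:E}
\norm{Eb}_{1,k}^2=\sum_{n\ge0}|\hat b_n|^2\int_0^1\Big(|\rho_n'|^2+(n^2\pi^2+k^2)\rho_n^2\Big)\,dt\le\frac{C}{1+k}\norm{\Lambda b}_A^2 .
\end{equation}
Moreover, on each square,
\begin{equation}\label{eq:Eeq}
\begin{gathered}
\Delta Eb=(k+k^2)Eb\ \text{ in }S_j,\qquad \pa_\nu Eb=0\ \text{ on }\Gamma_j,\\
Eb=b\ \text{ and }\ \pa_\nu Eb=\Lambda b\ \text{ on }A .
\end{gathered}
\end{equation}
These identities hold term by term, and \eqref{eq:E} lets us pass to the limit in \eqref{eq:green}.

To prove (i), let $u\in X_j$ and $b=\Lambda^{-1}(\bar\chi\,\pa_\nu u|_A)\in H^1(A)$. By \eqref{eq:gauge1} and \eqref{eq:Eeq}, the function $\bar\chi u-Eb$ has zero normal derivative on all of $\pa S_j$. By \eqref{eq:H2} it lies in $H^2(S_j)$. Its trace $\bar\chi u|_A-b$ is therefore in $H^1(A)$, and so is $u|_A$.

To prove (ii), put $G=\bar\chi g$, so that $N(G)\le2N(g)$, and define
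\[
b_j=-\frac14\Lambda^{-1}G+(-1)^j\frac{i}{4k}\,G,\qquad w_j=\chi\,Eb_j\ \text{ on }S_j .
\]
By \eqref{eq:gauge1} and \eqref{eq:Eeq}, we have $w_j\in X_j$, with $T_\pm w_1=\chi(\Lambda\pm ik)b_1$ and $T_\pm w_2=\chi(-\Lambda\pm ik)b_2$. Hence
\[
T_\pm w_2-T_\pm w_1=\chi\big(-\Lambda(b_1+b_2)\pm ik(b_2-b_1)\big)=\tfrac12(g\mp g),
\]
as required. For the estimates, note that
\[
\norm{\Lambda b_j}_A\le\tfrac14\norm{G}_A+\tfrac1{4k}\norm{\Lambda G}_A\le CN(g).
\]
Thus $\norm{T_-w_2}_A\le\norm{\Lambda b_2}_A+k\norm{b_2}_A\le CN(g)$. By \eqref{eq:gauge2}, \eqref{eq:Eeq} and \eqref{eq:E},
\[
\norm{Pw_j}_{S_j}\le C(1+k)\norm{Eb_j}_{1,k}\le C(1+k)^{1/2}N(g).
\]
This completes the proof of the proposition, and with it that of Theorems \ref{thm:bij} and \ref{thm:bound}.\qed

\section{Bounds on $I\pm R$ for convex polygons}\label{sec:poly}

The main intermediate step in \cite{BCM} is their Theorem 3.1, which holds for all convex polygons. We had no need of it above. Since it is of interest in itself, we show that it follows from \eqref{eq:rellich} as well, again with exponent $1$ in place of $3(1+\delta)$.

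In this section $D$ is a convex polygon, $A$ is one of its sides, $p_0$ is an endpoint of $A$, and $\Gamma=\pa D\setminus A$. We define $R$ as before, with $D$ and $\Gamma$ in place of $S_j$ and $\Gamma_j$. Constants may now also depend on $D$.

\begin{thm}\label{thm:poly}
Let $V\in C^1(\overline D)$ be real, with $2V+((x,y)-p_0)\cdot\nabla V\ge c>0$. Then for all $k>0$ and $f\in L^2(A)$,
\[
k\norm{f}_A\le C\norm{(I-R)f}_{\Hk},\qquad \norm{f}_A\le C(1+k)\norm{(I+R)f}_A .
\]
The ranges of $I-R$ and $I+R$ are $\Hk$ and $L^2(A)$, respectively.
\end{thm}

On a general polygon, cosine series are replaced by two standard regularity theorems. Let $Q$ be a Lipschitz polygon, and let $u\in H^1(Q)$ with $\Delta u\in L^2(Q)$.
\begin{itemize}
\item[(a)] If $Q$ is convex and $\pa_\nu u\in H^{1/2}$ on each side, then $u\in H^2(Q)$ \cite[Section 4.4.3]{Gr}.
\item[(b)] If $\pa_\nu u\in H^\sigma(\pa Q)$ for some $\sigma>0$, then $u\in H^{3/2+\epsilon}(Q)$ for some $\epsilon>0$ \cite[Section 23]{Da}.
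\end{itemize}

\begin{proof}
Let $u$ be a solution with datum $f\in C_c^\infty(A)$. By (a), $u\in H^2(D)$. Put $\alpha=\norm{ku}_A$, $\beta=\norm{\pa_\nu u}_A$ and $\gamma=\norm{\pa_\tau u}_A$. The imaginary and real parts of \eqref{eq:green} with $\eta=u$ give
\begin{equation}\label{eq:pg}
\norm{ku}_\Gamma^2\le\alpha\beta,\qquad \norm{f}_A^2=\alpha^2+\beta^2+2\norm{ku}_\Gamma^2,\qquad k\norm{\nabla u}_D^2\le Ck\norm{ku}_D^2+\alpha\beta .
\end{equation}
Fix a point $p_1$ in the interior of $A$, close to $p_0$. Let $z=(x,y)-p_1+s\nu_A$, where $\nu_A$ is the outward normal on $A$, so that $z\cdot\nu=s$ on $A$. There is $s_0\in(0,1]$ such that for $|s|\le s_0$ we have $z\cdot\nu\ge s_0$ on $\Gamma$ and $2V+z\cdot\nabla V\ge c/2$ in $D$. In \eqref{eq:rellich}, absorb $\norm{\nabla u}_\Gamma$ as before and use \eqref{eq:pg}. This gives
\begin{equation}\label{eq:ps}
\tfrac c2\norm{ku}_D^2+s(\gamma^2-\beta^2)\le C\big(|s|\alpha^2+\alpha\beta+\beta\gamma\big),\qquad |s|\le s_0 .
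\end{equation}
The choices $s=-s_0$ and $s=s_0$ give $\beta\le C(\alpha+\gamma)$ and $\gamma\le C(\alpha+\beta)$. For $0<s\le s_0$, Young's inequality turns \eqref{eq:ps} into
\[
\norm{ku}_D^2+\alpha\beta\le C(s\alpha^2+s^{-1}\beta^2).
\]
By the trace inequality $\norm{u}_A^2\le C\norm{u}_D(\norm{u}_D+\norm{\nabla u}_D)$ and \eqref{eq:pg},
\[
\alpha^2\le C(1+k)\big(\norm{ku}_D^2+\alpha\beta\big)\le C(1+k)(s\alpha^2+s^{-1}\beta^2).
\]
Taking $s$ to be a small multiple of $(1+k)^{-1}$, we obtain $\alpha\le C(1+k)\beta$.

If $f=0$, then $\alpha=\beta=0$ and hence $u=0$, so $R$ is well defined and bounded on $L^2(A)$. Since $(I-R)f=2iku|_A$, $(I+R)f=2\pa_\nu u|_A$ and $\norm{f}_A\le\alpha+\beta$, both inequalities of the theorem hold for $f\in C_c^\infty(A)$. The bound $\alpha+\gamma\le C\norm{f}_A$ shows that $I-R$ is continuous from $L^2(A)$ to $H^1(A)$, so the inequalities extend by density.

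It follows that $I-R$ is compact on $L^2(A)$, so the injective operator $I+R=2I-(I-R)$ is onto. The range of $I-R$ is closed in $H^1(A)$, and it remains to show that it contains each $g\in C^\infty(\overline A)$. Suppose that $u\in H^1(D)$ satisfies $Pu=0$, the homogeneous impedance condition on $\Gamma$, and $2iku=g$ on $A$. Subtract a smooth extension of $g/(2ik)$ and reflect oddly across $A$. On the doubled polygon, the result has Laplacian in $L^2$ and Neumann data piecewise in $H^{1/2}$. By (b), $u\in H^{3/2+\epsilon}(D)$. Hence $f=(\pa_\nu u+iku)|_A$ lies in $L^2(A)$, and $(I-R)f=g$. For $g=0$ this forces $f=0$ and $u=0$, so by the Fredholm alternative such a $u$ exists for every $g\in C^\infty(\overline A)$.
\end{proof}

\begin{thebibliography}{BCM22}

\bibitem[BSW16]{BSW} D. Baskin, E. A. Spence and J. Wunsch, \emph{Sharp high-frequency estimates for the Helmholtz equation and applications to boundary integral equations}, SIAM J. Math. Anal. \textbf{48} (2016), 229--267.

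\bibitem[BCM22]{BCM} T. Beck, Y. Canzani and J. L. Marzuola, \emph{Quantitative bounds on impedance-to-impedance operators with applications to fast direct solvers for PDEs}, Pure Appl. Anal. \textbf{4} (2022), 225--256. Numbering refers to arXiv:2103.14700.

\bibitem[BD97]{BD} J.-D. Benamou and B. Despr\'es, \emph{A domain decomposition method for the Helmholtz equation and related optimal control problems}, J. Comput. Phys. \textbf{136} (1997), 68--82.

\bibitem[CP22]{CP} X. Claeys and E. Parolin, \emph{Robust treatment of cross-points in optimized Schwarz methods}, Numer. Math. \textbf{151} (2022), 405--442.

\bibitem[Da88]{Da} M. Dauge, \emph{Elliptic boundary value problems on corner domains}, Lecture Notes in Math. 1341, Springer, 1988.

\bibitem[GBM15]{GBM} A. Gillman, A. H. Barnett and P.-G. Martinsson, \emph{A spectrally accurate direct solution technique for frequency-domain scattering problems with variable media}, BIT \textbf{55} (2015), 141--170.

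\bibitem[GPS19]{GPS} I. G. Graham, O. R. Pembery and E. A. Spence, \emph{The Helmholtz equation in heterogeneous media: a priori bounds, well-posedness, and resonances}, J. Differential Equations \textbf{266} (2019), 2869--2923.

\bibitem[Gr85]{Gr} P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, 1985.

\bibitem[HM21]{HM} B. Han and M. Michelle, \emph{Sharp stability wavenumber-explicit bounds for 2D Helmholtz equations}, arXiv:2108.06469.

\bibitem[LS23]{LS} D. Lafontaine and E. A. Spence, \emph{Sharp bounds on Helmholtz impedance-to-impedance maps and application to overlapping domain decomposition}, Pure Appl. Anal. \textbf{5} (2023), 927--972.

\bibitem[LV12]{LV} E. Lakshtanov and B. Vainberg, \emph{A priori estimates for high frequency scattering by obstacles of arbitrary shape}, Comm. Partial Differential Equations \textbf{37} (2012), 1789--1804.

\bibitem[Me95]{Me} J. M. Melenk, \emph{On generalized finite element methods}, Ph.D. thesis, University of Maryland, 1995.

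\bibitem[PTB17]{PTB} M. Pedneault, C. Turc and Y. Boubendir, \emph{Schur complement domain decomposition methods for the solution of multiple scattering problems}, IMA J. Appl. Math. \textbf{82} (2017), 1104--1134.

\bibitem[Sp14]{Sp} E. A. Spence, \emph{Wavenumber-explicit bounds in time-harmonic acoustic scattering}, SIAM J. Math. Anal. \textbf{46} (2014), 2987--3024.

\end{thebibliography}

\end{document}
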